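\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}

\title{Quantum invariant factors: equations for every quantum conjugacy class of matrices}
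\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the problem of explicit equivariant quantisation for all conjugacy classes of $n\times n$ matrices, semisimple or not. To a system of invariant factors we attach an ideal of the reflection equation algebra, by requiring $q$-analogues of the determinantal divisors to divide $q$-analogues of the minors of the characteristic matrix. These ideals form flat families, and they are completely prime when $q$ is transcendental. Conversely, every equivariant formal quantisation of the closure of a conjugacy class by a factor of the reflection equation algebra comes from exactly one of them. We deduce that quantum nilpotent orbit closures are noetherian Artin--Schelter Gorenstein domains, and that their ideals are ordered by dominance of partitions.
\end{abstract}

\section{Introduction}

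The reflection equation algebra $\cl$ is a noncommutative deformation of the ring of polynomial functions on the space $M_n$ of $n\times n$ matrices. The quantum general linear group coacts on it by conjugation, and this coaction respects multiplication \cite{ks,majid}. It is therefore the natural setting for quantum conjugacy classes. Given a conjugacy class $C$, the basic problem is to find the conjugation-stable ideals of $\cl$ whose factor algebras are flat deformations of the coordinate ring of the closure $\overline C$, and to write down generators for them.

For semisimple classes, the equations were found by Donin and Mudrov \cite{dm}: one imposes a minimal polynomial and fixes the values of certain quantum traces. Mudrov extended this to semisimple classes in other matrix groups \cite{mudrov}. At the opposite extreme, Domokos studied a quantisation of the cone of all nilpotent matrices \cite{domokos}. A minimal polynomial and traces do not determine a conjugacy class in general, and the remaining classes are harder even when $q=1$. Equations for nilpotent orbit closures were conjectured by De Concini and Procesi \cite{dp} and by Tanisaki \cite{tanisaki}, and established by Weyman \cite{weyman}. The work closest to ours is that of Oshima \cite{oshima}, who used Weyman's theorem and Capelli-type minors to quantise every conjugacy class inside the enveloping algebra $U(\gl_n)$. As far as we know, the problem for the reflection equation algebra has remained open for general classes. We settle it here, for formal and for transcendental $q$.

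To state the results, we encode conjugacy classes as follows. A \emph{divisor system} over a commutative ring is a sequence $P=(P_1,\dots,P_n)$ of monic polynomials in a variable $t$ with $\sum_k k\deg P_k=n$. Its \emph{shape} is the partition $\lambda$ of $n$ given by $\lambda_i=\sum_{k\geq i}\deg P_k$. Over an algebraically closed field, let $C(P)$ be the class of matrices with invariant factors
\[
f_i=P_iP_{i+1}\cdots P_n\qquad(1\leq i\leq n).
\]
The rule $P\mapsto C(P)$ is a bijection from divisor systems to conjugacy classes. The system $P^\lambda$ with $P^\lambda_k=t^{\lambda_k-\lambda_{k+1}}$ gives the nilpotent class with Jordan blocks $\lambda_1,\lambda_2,\dots$.

For $X\in C(P)$, the greatest common divisor of the $m\times m$ minors of $t-X$ is $f_{n-m+1}\cdots f_n$. We replace this polynomial by
\begin{equation}\label{eq-d}
d_m(t):=\prod_{k=1}^{n}\ \prod_{0\leq i<k+m-n} q^{-2i\deg P_k}\,P_k(q^{2i}t),
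\end{equation}
and we replace the minors by the entries of a matrix $D_m(t)$ over $\cl[t]$, see Definition~\ref{def-D}. We let $I(P)$ be the smallest ideal of $\cl$ modulo which $d_m(t)$ divides every entry of $D_m(t)$, for $m=1,\dots,n$. Set $A(P):=\cl/I(P)$, filtered by degree in the generators of $\cl$.

\begin{theorem}\label{thm-main}
Let $\F$ be a field of characteristic zero and let $q\in\F$ be transcendental over $\Q$. Let $P$ be a divisor system over $\F$ of shape $\lambda$.

Then $I(P)$ is a completely prime ideal that is stable under quantum conjugation. Moreover, $\gr A(P)\cong A(P^\lambda)$, and this graded algebra has the Hilbert series of the coordinate ring of the nilpotent orbit closure $\overline{C(P^\lambda)}$.
\end{theorem}

Our second theorem says that there are no other quantisations. The precise meaning of \emph{equivariant formal quantisation} is given in Definition~\ref{def-quant}.

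\begin{theorem}\label{thm-class}
Let $\overline P$ be a divisor system over $\C$, and set $q=e^h$. The rule $P\mapsto I(P)$ is a bijection from the set of divisor systems over $\C[[h]]$ that reduce to $\overline P$ modulo $h$ onto the set of equivariant formal quantisations of the closure of $C(\overline P)$ in the reflection equation algebra.
\end{theorem}

In particular, the quantisations of $\overline C$ depend on as many parameters in $h\C[[h]]$ as the degree of the minimal polynomial of $C$.

Both theorems rest on a freeness statement, which we prove by two opposite estimates, as Oshima does for $U(\gl_n)$. We work over the local ring of $\Q[q]$ at $q=1$ and treat the coefficients of $P$ as indeterminates. Weyman's theorem and Nakayama's lemma provide a spanning set for $A(P)$. This use of $q=1$ to control transcendental $q$ is in the spirit of Goodearl and Lenagan \cite{gl}. The difficulty is that the spanning set might satisfy new relations when $q\neq1$. To exclude them, we let $\cl$ act on tensor space through Jucys--Murphy elements. The Pieri rule shows that $I(P)$ annihilates suitable isotypic components, and it is also the origin of the shifts in \eqref{eq-d}. These components turn out to be large enough to detect any relation.

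For the classification we argue order by order in $h$. Two quantisations that agree to some order differ by an equivariant first order deformation of $\overline C$. The latter were studied by Jansou and Ressayre \cite{jr}, and we show that they are all obtained by varying $P$.

Our method needs the specialisation $q=1$, and we make no claim for algebraic $q\neq 1$.

Section~\ref{sec-def} defines the ideals $I(P)$, and Section~\ref{sec-classical} collects what we need when $q=1$. The modules are constructed in Section~\ref{sec-modules}. Theorems~\ref{thm-main} and~\ref{thm-class} are proved in Sections~\ref{sec-flat} and~\ref{sec-class} respectively, and Section~\ref{sec-app} contains applications to nilpotent orbits.

\section{The reflection equation algebra and its divisor ideals}\label{sec-def}

\subsection{Basic definitions}

Let $\Lambda$ be the localisation of $\Q[q]$ at the prime ideal $(q-1)$. It is a discrete valuation ring with residue field $\Q$, and $q-q^{-1}$ generates its maximal ideal. Throughout, $S$ denotes a commutative $\Lambda$-algebra. For example, $S$ may be the field $\F$ of Theorem~\ref{thm-main}, the ring $\C[h]/(h^N)$ with $q=e^h$, or a field of characteristic zero with $q=1$.

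Set $V:=S^n$, write $e_{ij}$ for the matrix units, and put
\[
R:=q\sum_i e_{ii}\otimes e_{ii}+\sum_{i\neq j}e_{ij}\otimes e_{ji}+(q-q^{-1})\sum_{i<j}e_{ii}\otimes e_{jj}\ \in\End(V\otimes V).
\]
When $q=1$, this is the flip. Let $R_k$ denote $R$ acting on the factors $k$ and $k+1$ of $V^{\otimes m}$.

The Hecke algebra $H_m$ has generators $\sigma_1,\dots,\sigma_{m-1}$, subject to the braid relations and to $(\sigma_k-q)(\sigma_k+q^{-1})=0$. It acts on $V^{\otimes m}$ by $\sigma_k\mapsto R_k$ \cite{jimbo}. The $q$-antisymmetriser
\[
a_m:=\Big(\sum_{w\in S_m}q^{-2\ell(w)}\Big)^{-1}\sum_{w\in S_m}(-q)^{-\ell(w)}\sigma_w
\]
is an idempotent of $H_m$ defined over $\Lambda$. We use the same symbol for its action on $V^{\otimes m}$.

\begin{definition}
The \emph{reflection equation algebra} $\cl_S$ is the $S$-algebra generated by the entries of an $n\times n$ matrix $L=(l_{ij})$, subject to the entries of
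\[
RL_1RL_1=L_1RL_1R .
\]
Here $L_1$ denotes $L$ acting on the first tensor factor. We grade $\cl_S$ by $\deg l_{ij}=1$, and we omit $S$ when it is understood.
\end{definition}

When $q=1$, the relations say that the $l_{ij}$ commute, so that $\cl_S$ is the polynomial ring $S[M_n]$.

Let $\co_q(GL_n)$ be the quantum general linear group over $S$. It is a Hopf algebra, flat over $S$, with an invertible matrix $T$ of generators satisfying $RT_1T_2=T_1T_2R$. \emph{Quantum conjugation} is the algebra homomorphism
\[
\delta:\cl\longrightarrow\co_q(GL_n)\otimes\cl,\qquad \delta(L)=TLT^{-1},
\]
where the entries of $T$ commute with those of $L$ \cite{ks,majid}. It is a coaction, and for $q=1$ it is the usual conjugation. An ideal $J$ is \emph{stable} if $\delta(J)\subseteq\co_q(GL_n)\otimes J$.

\subsection{Characteristic matrices and the ideals $I(P)$}

The following copies of $L$ are familiar from the theory of Cayley--Hamilton identities for $\cl$; see \cite{gps} for a closely related construction.

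\begin{definition}\label{def-D}
In $\End(V^{\otimes m})\otimes\cl$, set $X_1:=L_1$ and $X_{k+1}:=R_kX_kR_k$. The \emph{$m$-th characteristic matrix} is
\[
D_m(t):=a_m\,(t-X_1)(t-X_2)\cdots(t-X_m).
\]
Let $P$ be a divisor system over $S$. Divide $D_m(t)$ by the monic polynomial $d_m(t)$ of \eqref{eq-d}, writing
\begin{equation}\label{eq-div}
D_m(t)=Q_m(t)\,d_m(t)+\rho_m(t),\qquad \deg\rho_m<\deg d_m .
\end{equation}
The \emph{divisor ideal} $I(P)$ is the ideal of $\cl_S$ generated by the entries of the coefficients of $\rho_1(t),\dots,\rho_n(t)$. We set $A(P):=\cl_S/I(P)$.
\end{definition}

The formation of $A(P)$ commutes with change of the base ring. If $P$ has shape $\lambda$, then $\deg d_m=\lambda_{n-m+1}+\dots+\lambda_n$.

\begin{example}
Let $n=4$, let $P_2=t^2+bt+c$, and let the other $P_k$ be $1$. The shape is $(2,2)$. The conditions are that $t^2+bt+c$ divides $D_3(t)$ and that
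\[
(t^2+bt+c)(t^2+q^{-2}bt+q^{-4}c)
\]
divides $D_4(t)$. For $b=c=0$ we obtain the quantum analogue of the variety of $4\times4$ matrices of square zero.
\end{example}

\begin{lemma}\label{lem-basic}
Let $P$ be a divisor system of shape $\lambda$ over $S$.
\begin{enumerate}
\item[(1)] The ideal $I(P)$ is stable.
\item[(2)] The generators of $I(P^\lambda)$ are homogeneous. Each of them differs from the corresponding generator of $I(P)$ by terms of lower degree.
\item[(3)] If $q=1$, then $I(P)$ is the smallest ideal of $S[M_n]$ modulo which $f_{n-m+1}\cdots f_n$ divides all $m\times m$ minors of $t-L$, for $m=1,\dots,n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $U:=T_1\cdots T_m$. The matrices $T_2,\dots,T_m$ commute with $L_1$, so $\delta(L_1)=UL_1U^{-1}$. Since $U$ commutes with every $R_k$, we get $\delta(D_m(t))=UD_m(t)U^{-1}$. The polynomial $d_m$ has scalar coefficients, and so $\delta(\rho_m(t))=U\rho_m(t)U^{-1}$.

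(2) The coefficient of $t^s$ in $D_m(t)$ is homogeneous of degree $m-s$. For $s<\deg d_m$, the coefficient of $t^s$ in $\rho_m(t)$ is the sum of this coefficient and an $S$-linear combination of the coefficients of $t^{s'}$ with $s'\geq\deg d_m$. These extra terms have lower degree, and they are absent when $d_m$ is a power of $t$.

(3) When $q=1$ we have $d_m=\prod_kP_k^{\max(0,k+m-n)}=f_{n-m+1}\cdots f_n$ and $D_m(t)=a_m(t-L)^{\otimes m}$. The nonzero entries of this matrix are, up to the factors $\pm1/m!$, precisely the $m\times m$ minors of $t-L$.
\end{proof}

\section{Conjugacy classes when $q=1$}\label{sec-classical}

In this section $q=1$, and $\K$ is a field of characteristic zero. Conjugacy classes are taken over its algebraic closure.

\subsection{Equations}

The essential input is Weyman's theorem, which we state in the form conjectured by Tanisaki \cite{tanisaki}; see also \cite{oshima} for this formulation.

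\begin{theorem}[Weyman \cite{weyman}]\label{thm-weyman}
The ideal of the closure of the nilpotent class $C(P^\lambda)$ is generated by the coefficients of $t^s$ in the $m\times m$ minors of $t-L$, where $1\leq m\leq n$ and $s<\lambda_{n-m+1}+\dots+\lambda_n$. In other words, it is $I(P^\lambda)$.
\end{theorem}

The extension to other classes is known \cite{oshima}. We include the short argument.

\begin{lemma}\label{lem-classical}
Let $P$ be a divisor system of shape $\lambda$ over $\K$. Then $I(P)$ is the ideal of $\overline{C(P)}$, and $\gr I(P)=I(P^\lambda)$.
\end{lemma}

\begin{proof}
We may assume that $\K$ is algebraically closed. By Frobenius' formula for the dimension of a centraliser, both $C(P)$ and $C(P^\lambda)$ have dimension
\[
e:=n^2-\sum_i(2i-1)\lambda_i .
\]
The ideal $I(P)$ vanishes on $C(P)$ by Lemma~\ref{lem-basic}(3), so $\K[M_n]/\gr I(P)$ has dimension at least $e$. By Lemma~\ref{lem-basic}(2) and Theorem~\ref{thm-weyman}, this ring is a factor of the $e$-dimensional domain $\K[M_n]/I(P^\lambda)$. Hence $\gr I(P)=I(P^\lambda)$. It follows that $I(P)$ is prime of dimension $e$, and so it is the ideal of $\overline{C(P)}$.
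\end{proof}

\begin{notation}\label{not-B}
For each $\lambda$, fix a set $B$ of words in the letters $l_{ij}$ whose images form a basis of $\Q[M_n]/I(P^\lambda)$. Let $B_{\leq d}$ be the finite set of those words in $B$ that have length at most $d$.
\end{notation}

By Lemma~\ref{lem-classical}, the words in $B$ define linearly independent functions on every class $C(P)$ of shape $\lambda$.

\subsection{Equivariant first order deformations}

The next bound is part of the description of invariant deformations in \cite{jr}. We give a direct proof.

\begin{lemma}\label{lem-tangent}
Let $P$ be a divisor system of shape $\lambda$ over $\C$. The space of $GL_n$-equivariant $\C[M_n]$-linear maps $I(P)\to\C[M_n]/I(P)$ has dimension at most $\lambda_1$.
\end{lemma}

\begin{proof}
Fix $X\in C(P)$, with maximal ideal $\fm_X$, and let $E$ be the algebra of matrices that commute with $X$. By equivariance and Lemma~\ref{lem-classical}, a map $\varphi$ as in the statement is determined by the linear form $f\mapsto\varphi(f)(X)$ on $I(P)/\fm_XI(P)$.

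As $X$ is a smooth point of $\overline{C(P)}$, this last space is the conormal space at $X$, that is, the annihilator of $[\gl_n,X]$. The trace form identifies it with $E$. Our linear form is invariant under the stabiliser $E^\times$ of $X$, so it vanishes on $[E,E]$. It remains to show that $\dim E/[E,E]\leq\lambda_1$.

View $\C^n$ as a $\C[t]$-module via $X$, and write it as $\bigoplus_iV_i$ with $V_i=\C[t]/(f_i)$. Set $V_{n+1}:=0$. A module map $V_i\to V_j$ with $i\neq j$ is a commutator with a projection. So $E/[E,E]$ is spanned by the maps $g|_{V_i}$, which multiply $V_i$ by a polynomial $g$ and kill the other summands.

Let $\pi:V_i\to V_{i+1}$ be the natural surjection, and let $\iota:V_{i+1}\to V_i$ be multiplication by $P_i=f_i/f_{i+1}$. Then
\[
[\iota,g\pi]=(gP_i)|_{V_i}-(gP_i)|_{V_{i+1}} .
\]
Dividing by $P_1,P_2,\dots$ in turn, we see that $E/[E,E]$ is spanned by the $t^j|_{V_i}$ with $0\leq j<\deg P_i$. There are $\sum_i\deg P_i=\lambda_1$ of these.
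\end{proof}

\section{Modules from Jucys--Murphy elements}\label{sec-modules}

In this section the base ring is $\Lambda$, or its field of fractions $\Q(q)$.

\subsection{Hecke algebras and tensor space}

The Jucys--Murphy elements of $H_N$ are defined by $J_1=1$ and $J_{k+1}=\sigma_kJ_k\sigma_k$. They commute with one another, and $J_{k+1}$ commutes with $H_k$. Write $J_k=1+(q-q^{-1})Y_k$, where $Y_1=0$ and $Y_{k+1}=\sigma_k+\sigma_kY_k\sigma_k$. At $q=1$, the element $Y_{k+1}$ becomes the sum of the transpositions $(i\ \ k{+}1)$ with $i\leq k$.

We recall the seminormal theory, for which see \cite[Chapter~3]{mathas} or \cite{ram}. It applies over $\Lambda$ because the nonzero quantum integers are units there. The identity of $H_N$ is a sum of orthogonal idempotents $E_\tau$, indexed by the standard tableaux $\tau$ with $N$ boxes, and
\[
J_kE_\tau=q^{2c}E_\tau ,
\]
where $c$ is the content (column index minus row index) of the box of $\tau$ containing $k$. Inside $H_{N+1}$, the idempotent $E_\tau$ is the sum of the $E_{\tau'}$ with $\tau'$ extending $\tau$. The sum $z_\mu$ of the $E_\tau$ of shape $\mu$ is central in $H_N$, and at $q=1$ it becomes the corresponding central idempotent of $\Q S_N$.

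Let $\mu$ be a partition of $N$ with at most $n$ rows, and set $W_\mu:=z_\mu V^{\otimes N}$. This is a free $\Lambda$-module of finite rank. By Schur--Weyl duality, its reduction at $q=1$ is a nonzero direct sum of copies of the simple $\gl_n$-module $V(\mu)$ of highest weight $\mu$.

The element $J_{N+1}$ commutes with $z_\mu$, so it acts on $W_\mu\otimes V$. Write this action as $\sum_{i,j}l_{ij}\otimes e_{ij}$ with $l_{ij}\in\End(W_\mu)$. The relation $J_{N+2}J_{N+1}=J_{N+1}J_{N+2}$ is then the reflection equation. Thus $W_\mu$ is an $\cl$-module, and $X_k$ acts on $W_\mu\otimes V^{\otimes m}$ as $J_{N+k}$.

\subsection{Annihilation by divisor ideals}

\begin{notation}\label{not-blocks}
Fix positive integers $n_1,\dots,n_p$ with sum $n$, and set $r_j:=n_1+\dots+n_{j-1}$. For $x=(x_1,\dots,x_p)$, let $P(x)$ be the divisor system with
\[
P(x)_k=\prod_{j\,:\,n_j=k}(t-x_j).
\]
Its shape $\lambda$ does not depend on $x$, and every partition of $n$ is obtained from some $n_1,\dots,n_p$. For integers $\mu_1>\dots>\mu_p>0$, let $\mu$ be the partition in which $\mu_j$ is repeated $n_j$ times, and set $x(\mu)_j:=q^{2(\mu_j-r_j)}$.
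\end{notation}

For the system $P(x)$, formula \eqref{eq-d} reads
\begin{equation}\label{eq-dx}
d_m(t)=\prod_{j=1}^p\ \prod_{0\leq i<n_j+m-n}(t-q^{-2i}x_j).
\end{equation}

\begin{proposition}\label{prop-kill}
The ideal $I(P(x(\mu)))$ annihilates $W_\mu$.
\end{proposition}

\begin{proof}
Let $N$ be the size of $\mu$, and regard $a_m$ as an element of $H_{N+m}$ on the last $m$ strands. The seminormal theory shows that $D_m(t)$ acts on $W_\mu\otimes V^{\otimes m}$ as
\begin{equation}\label{eq-spectral}
\sum_{\nu}\ a_mz_\mu z_\nu\prod_{b\in\nu/\mu}\big(t-q^{2c(b)}\big),
\end{equation}
where $\nu$ runs over the partitions of $N+m$ that contain $\mu$, and $c(b)$ is the content of the box $b$.

The three idempotents $a_m,z_\mu,z_\nu$ commute, so their product acts on $V^{\otimes(N+m)}$ as an idempotent. By Nakayama's lemma, it acts as zero if it does so at $q=1$. By the Pieri rule and Schur--Weyl duality, we may therefore restrict \eqref{eq-spectral} to those $\nu$ that have at most $n$ rows and for which $\nu/\mu$ has at most one box in each row.

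Such a $\nu$ is obtained by adding one box to each of the first $b_j$ rows of the $j$-th block of equal rows of $\mu$, where $0\leq b_j\leq n_j$ and $\sum_jb_j=m$. The added boxes have contents $\mu_j-r_j-i$ with $0\leq i<b_j$. Hence the polynomial attached to $\nu$ in \eqref{eq-spectral} is
\[
\prod_{j=1}^p\ \prod_{0\leq i<b_j}\big(t-q^{-2i}x(\mu)_j\big).
\]
The other blocks receive at most $n-n_j$ boxes in total, so $b_j\geq n_j+m-n$. By \eqref{eq-dx}, each of these polynomials is divisible by $d_m(t)$. Thus $\rho_m(t)$ acts as zero.
\end{proof}

\subsection{The size of the image}

For a positive integer $c$, let $c\mu$ be the partition obtained by multiplying every part of $\mu$ by $c$.

\begin{proposition}\label{prop-large}
Fix $\mu$ as in Notation~\ref{not-blocks}, fix $d\geq0$, and let $B$ be the set of words attached to the shape $\lambda$. For all sufficiently large $c$, the words of length at most $d$ in the $l_{ij}$ span a subspace of $\End(W_{c\mu})\otimes\Q(q)$ of dimension at least $|B_{\leq d}|$.
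\end{proposition}

\begin{proof}
Set $y_{ij}:=(l_{ij}-\delta_{ij})/(q-q^{-1})$. These operators preserve the lattice $W_{c\mu}$, since they are the entries of $Y_{N+1}$, where $N$ is the size of $c\mu$. At $q=1$, the operator $y_{ij}$ becomes the action of the element $E_{ji}$ of $\gl_n$.

Over $\Q(q)$, the words of length at most $d$ in the $y_{ij}$ and in the $l_{ij}$ have the same span. For a word $b$, let $b(E)\in U(\gl_n)$ be the result of substituting $E_{ji}$ for $l_{ij}$. As linear independence at $q=1$ implies linear independence over $\Q(q)$, it suffices to prove that the $b(E)$ with $b\in B_{\leq d}$ act independently on $V(c\mu)$ when $c$ is large.

Let $\Delta$ be the diagonal matrix with diagonal $\mu$. Its class has shape $\lambda$, so the words in $B_{\leq d}$ are linearly independent functions on this class. Choose $|B_{\leq d}|$ elements $g\in GL_n(\Q)$ such that the square matrix $\big(b(g\Delta g^{-1})\big)_{b,g}$ is invertible.

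Let $v$ be a highest weight vector of $V(c\mu)$. Let $v^*$ be the linear form that takes the value $1$ on $v$ and vanishes on the other weight spaces. For $\xi_1,\dots,\xi_s\in\gl_n$, the Poincar\'e--Birkhoff--Witt theorem gives
\[
v^*(\xi_1\cdots\xi_sv)=c^s\prod_{i=1}^s\tr(\Delta\xi_i)+O(c^{s-1}).
\]
Since $\tr(\Delta g^{-1}E_{ji}g)=(g\Delta g^{-1})_{ij}$, a word $b$ of length $s$ satisfies
\[
c^{-s}\,v^*\big(g^{-1}b(E)\,g\,v\big)\longrightarrow b(g\Delta g^{-1})\qquad(c\to\infty).
\]
So the square matrix formed by the left hand sides is invertible for large $c$, and the independence follows.
\end{proof}

\section{Quantum conjugacy classes: flatness and primeness}\label{sec-flat}

\subsection{A basis over every base ring}

\begin{theorem}\label{thm-free}
Let $S$ be a commutative $\Lambda$-algebra, and let $P$ be a divisor system of shape $\lambda$ over $S$. Then $A(P)$ is a free $S$-module with basis $B$. Moreover, $\gr A(P)\cong A(P^\lambda)$.
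\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq-span}
\text{every word of length at most $d$ lies in the $S$-span of $B_{\leq d}$ in $A(P)$.}
\end{equation}
Consider $A(P^\lambda)$ over $\Lambda$. Each homogeneous component is a finitely generated $\Lambda$-module, and its reduction at $q=1$ has the words of $B$ of that degree as a basis. By Nakayama's lemma, these words span the component. Thus any word of length $d$ is the sum of a combination of words of $B$ of length $d$ and a homogeneous element of $I(P^\lambda)$ of degree $d$. By Lemma~\ref{lem-basic}(2), the latter element is congruent modulo $I(P)$ to a combination of shorter words. Now \eqref{eq-span} follows by induction on $d$.

Next we prove that $B$ is linearly independent. By base change, it is enough to treat the universal case, in which $S$ is the polynomial ring over $\Lambda$ in the non-leading coefficients of $P_1,\dots,P_n$. Choose $n_1,\dots,n_p$ so that each $k$ occurs $\deg P_k$ times. Sending $P$ to $P(x)$ embeds $S$ in $\Lambda[x_1,\dots,x_p]$. Suppose that
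\[
\sum_{b\in B_{\leq d}}u_b\,b\in I(P),\qquad u_b\in S\subseteq\Lambda[x_1,\dots,x_p].
\]

Choose $\mu_1>\dots>\mu_p>0$ such that the integers $\sum_j\alpha_j\mu_j$ are distinct for the distinct monomials $x^\alpha$ occurring in the $u_b$. Specialise $x$ to $x(c\mu)$, with $c$ large. By Proposition~\ref{prop-kill}, the algebra $A(P(x(c\mu)))$ acts on $W_{c\mu}$. By \eqref{eq-span} and Proposition~\ref{prop-large}, the words in $B_{\leq d}$ act by linearly independent operators. Therefore
\[
u_b\big(q^{2(c\mu_1-r_1)},\dots,q^{2(c\mu_p-r_p)}\big)=0
\]
for every $b$ and all large $c$. If $u_b\neq0$, then for large $c$ its monomials contribute rational functions of $q$ of pairwise distinct degrees, and these cannot cancel. Hence every $u_b$ is zero.

Finally, Lemma~\ref{lem-basic}(2) gives a surjection $A(P^\lambda)\to\gr A(P)$. By \eqref{eq-span} and the independence just proved, $B$ is a basis of both algebras. So this surjection is an isomorphism.
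\end{proof}

\subsection{Transcendental $q$}\label{sec-transc}

Let $\F$ and $q$ be as in Theorem~\ref{thm-main}, so that $\Lambda\subseteq\F$. By Chevalley's extension theorem, there is a valuation ring $\co$ of $\F$ that dominates $\Lambda$. Let $\fm$ be its maximal ideal and $\K$ its residue field. Then $\K$ has characteristic zero and $q=1$ in $\K$.

Write $A_\F$, $A_\co$ and $A_\K$ for the algebra $A(P^\lambda)$ over these three rings. Each has basis $B$, by Theorem~\ref{thm-free}. The algebra $A_\K=A_\co/\fm A_\co$ is a commutative noetherian domain, by Theorem~\ref{thm-weyman}. We shall use the fact that finitely generated torsion-free $\co$-modules are free.

\begin{proposition}\label{prop-domain}
The algebra $A_\F$ is a noetherian domain.
\end{proposition}

\begin{proof}
Any nonzero element of $A_\F$ has a scalar multiple in $A_\co\setminus\fm A_\co$: divide by a coordinate of least valuation. The product of two elements of $A_\co\setminus\fm A_\co$ is nonzero in $A_\K$. So $A_\F$ is a domain.

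Let $J$ be a graded left ideal of $A_\F$. Each homogeneous component of $A_\co/(J\cap A_\co)$ is finitely generated and torsion-free, hence free. Therefore the image of $J\cap A_\co$ in $A_\K$ is an ideal with the same Hilbert series as $J$. A strictly increasing chain of graded left ideals of $A_\F$ would thus give such a chain in $A_\K$. So $A_\F$ is graded left noetherian, and hence left noetherian. The same argument applies on the right.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Stability is Lemma~\ref{lem-basic}(1). The statements on $\gr A(P)$ and its Hilbert series follow from Theorems~\ref{thm-free} and~\ref{thm-weyman}. By Proposition~\ref{prop-domain}, the algebra $\gr A(P)$ is a noetherian domain. Hence so is $A(P)$, and $I(P)$ is completely prime.
\end{proof}

\section{Quantum conjugacy classes: classification}\label{sec-class}

For $N\geq1$, set $\co_N:=\C[h]/(h^N)$ with $q=e^h$, and write $\cl_N$ for the reflection equation algebra over $\co_N$. Thus $\cl_1=\C[M_n]$. Fix a divisor system $\overline P$ over $\C$ of shape $\lambda$. Set $C:=C(\overline P)$, and let $\overline I\subseteq\C[M_n]$ be the ideal of $\overline C$.

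\begin{definition}\label{def-quant}
An \emph{equivariant quantisation of $\overline C$ of order $N$} is a stable ideal $J$ of $\cl_N$ such that $\cl_N/J$ is flat over $\co_N$ and the image of $J$ in $\C[M_n]$ is $\overline I$.

An \emph{equivariant formal quantisation} of $\overline C$ is a sequence $(J_N)_{N\geq1}$ of these, one of each order, such that $J_N$ is the image of $J_{N+1}$.
\end{definition}

The inverse limit of the algebras $\cl_N/J_N$ is then a deformation of $\C[\overline C]$ in the usual $h$-adic sense. Theorem~\ref{thm-class} follows at once from the next result, on passing to the limit in $N$.

\begin{theorem}
The rule $P\mapsto I(P)$ is a bijection from the divisor systems over $\co_N$ that lift $\overline P$ to the equivariant quantisations of $\overline C$ of order $N$.
\end{theorem}

\begin{proof}
Each $I(P)$ is such a quantisation, by Lemma~\ref{lem-basic}(1), Lemma~\ref{lem-classical} and Theorem~\ref{thm-free}. We prove bijectivity by induction on $N$, the case $N=1$ being Lemma~\ref{lem-classical}.

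Let $J$ be a quantisation of order $N+1$. Set $A:=\cl_{N+1}/J$, with quotient map $\pi$. By induction, the image of $J$ in $\cl_N$ is the divisor ideal of a unique lift of $\overline P$ to $\co_N$. Let $\mathcal P$ be the set of further lifts of this system to $\co_{N+1}$. It is an affine space over $\C$ of dimension $\sum_k\deg\overline P_k=\lambda_1$. We must show that exactly one $P\in\mathcal P$ has $I(P)=J$.

Let $P\in\mathcal P$. Then $\pi$ maps $I(P)$ into $h^NA$, and so it kills $hI(P)$. Flatness of $A$ identifies $h^NA$ with $\C[M_n]/\overline I$, and flatness of $A(P)$ identifies $I(P)/hI(P)$ with $\overline I$. Thus $\pi$ induces a $\C[M_n]$-linear map
\[
\varphi_P:\overline I\longrightarrow\C[M_n]/\overline I .
\]
As $I(P)$ and $J$ are stable, $\varphi_P$ is induced by a map of comodules. It is therefore $GL_n$-equivariant.

We have $\varphi_P=0$ if and only if $I(P)\subseteq J$. In that case $A(P)\to A$ is a surjection of flat $\co_{N+1}$-modules that is bijective modulo $h$, and so $I(P)=J$. By Lemma~\ref{lem-tangent}, the maps $\varphi_P$ lie in a vector space of dimension at most $\lambda_1$. It is now enough to prove that $P\mapsto\varphi_P$ is affine and injective, since it then takes the value $0$ exactly once.

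Replace $P$ by $P+h^N\dot P$, where $\dot P_k\in\C[t]$ and $\deg\dot P_k<\deg\overline P_k$. Then $d_m$ and $\rho_m$ change by $h^N\dot d_m$ and $h^N\dot\rho_m$, where $\dot d_m$ and $\dot\rho_m$ depend linearly on $\dot P$. Writing bars for reduction modulo $h$, we obtain from \eqref{eq-d} and \eqref{eq-div} that
\begin{equation}\label{eq-dot}
\frac{\dot d_m}{\overline d_m}=\sum_{k>n-m}(k+m-n)\frac{\dot P_k}{\overline P_k},
\qquad\qquad
\dot\rho_m\equiv-\overline Q_m\,\dot d_m\pmod{\overline d_m}.
\end{equation}
The ideal $\overline I$ is generated by the entries of the coefficients of the $\overline\rho_m$. On each of these generators, the value of $\varphi_P$ changes by the corresponding entry of $\dot\rho_m$. So $P\mapsto\varphi_P$ is affine.

Suppose that $\varphi_P$ does not change. Then every $\dot\rho_m$ vanishes at a matrix $X\in C$. Up to nonzero scalars, the nonzero entries of $\overline Q_m$ at $X$ are the $m\times m$ minors of $t-X$ divided by their greatest common divisor $\overline d_m$. These entries therefore generate the unit ideal of $\C[t]$, and \eqref{eq-dot} shows that $\overline d_m$ divides $\dot d_m$. Comparing degrees, we get $\dot d_m=0$. Taking $m=1,\dots,n$ in the first formula of \eqref{eq-dot} now gives $\dot P_n=0,\ \dot P_{n-1}=0,\ \dots,\ \dot P_1=0$ in turn. This proves injectivity.
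\end{proof}

\section{Applications to quantum nilpotent orbits}\label{sec-app}

Throughout this section, $\F$ has characteristic zero and $q\in\F$ is transcendental over $\Q$. We call $A(P^\lambda)$ the \emph{quantum nilpotent orbit closure} of type $\lambda$.

\subsection{The poset of divisor ideals}

Recall that $\nu\leq\lambda$ in the dominance order if $\nu_1+\dots+\nu_j\leq\lambda_1+\dots+\lambda_j$ for all $j$. This is the closure order on nilpotent classes.

\begin{corollary}
For partitions $\lambda,\nu$ of $n$, we have $I(P^\lambda)\subseteq I(P^\nu)$ in $\cl_\F$ if and only if $\nu\leq\lambda$.
\end{corollary}

\begin{proof}
The condition $\nu\leq\lambda$ says that, for every $m$, the polynomial $d_m$ attached to $P^\lambda$ divides the one attached to $P^\nu$. This implies the inclusion.

Conversely, suppose that the inclusion holds over $\F$. By Theorem~\ref{thm-free}, the algebra $A(P^\nu)$ over $\Lambda$ embeds in the one over $\F$. So the inclusion holds over $\Lambda$, and hence at $q=1$. Evaluating at a nilpotent matrix of type $\nu$ and using Lemma~\ref{lem-basic}(3), we obtain the required divisibilities.
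\end{proof}

\subsection{The Gorenstein property}

A noetherian connected graded $\F$-algebra $A$ is \emph{Artin--Schelter Gorenstein of dimension $e$} if the following hold on both sides: $A$ has graded injective dimension $e$, and $\Ext^i_A(\F,A)$ is zero for $i\neq e$ and one-dimensional for $i=e$.

In characteristic zero, nilpotent orbit closures in $M_n$ are normal \cite{kp}, and the normalisation of a nilpotent orbit closure is Gorenstein \cite{hinich,panyushev}. So the commutative algebra $A_\K$ of Section~\ref{sec-transc} satisfies this definition, with $e=n^2-\sum_i(2i-1)\lambda_i$.

\begin{theorem}
The quantum nilpotent orbit closure of type $\lambda$ is a noetherian Artin--Schelter Gorenstein domain of dimension $n^2-\sum_i(2i-1)\lambda_i$.
\end{theorem}

\begin{proof}
We keep the notation of Section~\ref{sec-transc}. In view of Proposition~\ref{prop-domain}, only the homological conditions remain. The two sides are treated in the same way.

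Let $M$ be a finitely generated graded left $A_\F$-module, and let $M_\co$ be the $A_\co$-submodule generated by finitely many homogeneous generators of $M$. Its homogeneous components are free of finite rank over $\co$. Set $M_\K:=M_\co/\fm M_\co$.

Map a finitely generated graded free $A_\co$-module onto $M_\co$. In each degree the kernel is a direct summand over $\co$, so its reduction modulo $\fm$ is a submodule of a finitely generated $A_\K$-module. By Nakayama's lemma, applied in each degree, the kernel is finitely generated. Repeating this, we obtain a resolution $F_\bullet$ of $M_\co$ by finitely generated graded free modules, whose reduction resolves $M_\K$.

In each internal degree, $\Hom_{A_\co}(F_\bullet,A_\co)$ is a complex of free $\co$-modules of finite rank. The rank of each differential over $\F$ is at least its rank over $\K$. Therefore, in each internal degree,
\[
\dim_\F\Ext^i_{A_\F}(M,A_\F)\ \leq\ \dim_\K\Ext^i_{A_\K}(M_\K,A_\K).
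\]
The right hand side vanishes for $i>e$, so $A_\F$ has graded injective dimension at most $e$.

Now take $M=\F$. The complex over $\K$ is exact except in position $e$, and every differential starts or ends at a position other than $e$. Exactness at that position forces its ranks over $\F$ and over $\K$ to agree. Hence the two complexes have cohomology of the same dimensions, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dp} C. De Concini and C. Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981), 203--219.

\bibitem{domokos} M. Domokos, \emph{A quantum homogeneous space of nilpotent matrices}, Lett. Math. Phys. 72 (2005), 39--50.

\bibitem{dm} J. Donin and A. Mudrov, \emph{Explicit equivariant quantization on coadjoint orbits of $GL(n,\C)$}, Lett. Math. Phys. 62 (2002), 17--32.

\bibitem{gl} K. R. Goodearl and T. H. Lenagan, \emph{Quantized coinvariants at transcendental $q$}, in Hopf Algebras in Noncommutative Geometry and Physics, Dekker, 2005.

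\bibitem{gps} D. Gurevich, P. Pyatov and P. Saponov, \emph{Hecke symmetries and characteristic relations on reflection equation algebras}, Lett. Math. Phys. 41 (1997), 255--264.

\bibitem{hinich} V. Hinich, \emph{On the singularities of nilpotent orbits}, Israel J. Math. 73 (1991), 297--308.

\bibitem{jr} S. Jansou and N. Ressayre, \emph{Invariant deformations of orbit closures in $\mathfrak{sl}(n)$}, Represent. Theory 13 (2009), 50--62.

\bibitem{jimbo} M. Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke algebra, and the Yang--Baxter equation}, Lett. Math. Phys. 11 (1986), 247--252.

\bibitem{kp} H. Kraft and C. Procesi, \emph{Closures of conjugacy classes of matrices are normal}, Invent. Math. 53 (1979), 227--247.

\bibitem{ks} P. P. Kulish and E. K. Sklyanin, \emph{Algebraic structures related to reflection equations}, J. Phys. A 25 (1992), 5963--5975.

\bibitem{majid} S. Majid, \emph{Foundations of Quantum Group Theory}, Cambridge University Press, 1995.

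\bibitem{mathas} A. Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, American Mathematical Society, 1999.

\bibitem{mudrov} A. Mudrov, \emph{Quantum conjugacy classes of simple matrix groups}, Comm. Math. Phys. 272 (2007), 635--660.

\bibitem{oshima} T. Oshima, \emph{A quantization of conjugacy classes of matrices}, Adv. Math. 196 (2005), 124--146.

\bibitem{panyushev} D. I. Panyushev, \emph{Rationality of singularities and the Gorenstein property for nilpotent orbits}, Funct. Anal. Appl. 25 (1991), 225--226.

\bibitem{ram} A. Ram, \emph{Seminormal representations of Weyl groups and Iwahori--Hecke algebras}, Proc. London Math. Soc. 75 (1997), 99--133.

\bibitem{tanisaki} T. Tanisaki, \emph{Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups}, T\^ohoku Math. J. 34 (1982), 575--585.

\bibitem{weyman} J. Weyman, \emph{The equations of conjugacy classes of nilpotent matrices}, Invent. Math. 98 (1989), 229--245.

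\end{thebibliography}

\end{document}
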